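\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[Real approximation and the Shafarevich conjecture]{Real approximation
for finite stabilizers implies the Shafarevich freeness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a positive answer to Borovoi's question on real approximation
for homogeneous spaces implies Shafarevich's conjecture that the absolute
Galois group of $\Q(\mu_\infty)$ is free. We deduce this from an unconditional
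construction, based on free products of profinite groups, which turns
conditions at the real places into conditions at finite places.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a number field and let $A\subset\SL_n$ be a finite $k$-group. The
arithmetic of the homogeneous space $X=\SL_n/A$ is closely tied to Galois
theory. If $A$ is constant and $X$ satisfies weak approximation away from
finitely many places, then $A$ is a Galois group over $k$
(\cite[\S3.5]{Ser08}, \cite[\S4]{Har}). The proof prescribes Frobenius
elements at finite places and makes no use of the real ones.

Borovoi asked whether approximation holds at least at the real places, that
is, whether $X(k)$ is dense in $X(k\otimes_\Q\R)$
\cite[Questions 1.1 and 1.2]{HLL}. By Weil restriction, a positive answer for
all $k$ and $A$ is equivalent to the following statement.
\begin{itemize}
\item[(RA)] For every finite $\Q$-group $A$, the map
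$H^1(\Q,A)\to H^1(\R,A)$ is surjective.
\end{itemize}

Real approximation is known for connected stabilizers \cite{Bor} and for
abelian ones (see \cite[\S5]{BDR}). Harari, Linh and Lucchini Arteche
\cite{HLL} have recently proved it for every finite group split by a
$2$-primary extension, using results on supersolvable stabilizers that go
back to Harpaz and Wittenberg \cite{HW}.

Borovoi's question is the archimedean part of the tame approximation problem
of Demarche, Lucchini Arteche and Neftin \cite[\S1.2]{DLN}, whose
non-archimedean part contains the inverse Galois problem. Since (RA)
prescribes the image of a single element of order two, one could hope that it
is much easier. We show that it is not.

\begin{maintheorem}\label{mt1}
Assume {\rm (RA)}. Then:
\begin{enumerate}
\item For every number field $k$, the absolute Galois group of
$k(\mu_\infty)$ is a free profinite group of countably infinite rank.
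\item For every finite group $G$, the regular wreath product $G\wr(\Z/2)^j$
is a Galois group over $\Q$ for all large $j$. If $G$ is simple one can take
$j=1$, so $G$ is a Galois group over a quadratic field.
\item For every $n\geq3$ and every prime power $q$, the group $\GL_n(\F_q)$
is a Galois group over $\Q$.
\end{enumerate}
\end{maintheorem}

Statement (1) is Shafarevich's conjecture. To our knowledge all three
conclusions are open. They also follow from the unirational case of Mazur's
conjecture on the topology of rational points, because this implies (RA)
(Proposition \ref{mazur}).

We do not answer Borovoi's question in either direction, and we realize no
new Galois group unconditionally. What we establish is the implication. It
rests on the following result, which does not assume (RA).

\begin{maintheorem}\label{mt2}
Let $A$ be a finite group over a number field $k$, and let $S$ be a finite
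set of finite places of $k$. There is a surjection of finite $k$-groups
$A'\to A$ such that the map
\[ H^1(k_v,A')\longrightarrow H^1(k_v,A) \]
is surjective for every real place $v$, and sends every class to the neutral
class for every $v\in S$.
\end{maintheorem}

Thus real approximation for $A'$ lets us change a class in $H^1(k,A)$ at the
real places without changing it on $S$. The same construction gives a group
split by a cyclic extension of $\Q$ of degree $5$ for which real
approximation cannot be achieved within solvable extensions (Proposition
\ref{nonsolvable}).

The group $A'$ comes from a free product of finite groups, one of which is a
large finite quotient $\Gamma$ of the Galois group of $k$. A complex
conjugation can be sent to a new free factor, while the Galois group of a
non-archimedean local field is forced to stay in a conjugate of $\Gamma$.
Rigidity of this kind for subgroups of free products is due to Herfort and
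Ribes \cite{HR} and to Pop \cite{Pop}; we prove the variant that we need. The
reduction of Shafarevich's conjecture to split embedding problems is classical
(\cite{Iwa}, \cite{DD}). The new steps are Main Theorem \ref{mt2} and a
procedure, derived from it, for gluing several cocycles over a multiquadratic
field.

\subsection*{Description of contents}

Section \ref{sec.real} fixes the language of cocycles and liftings, and
relates (RA) to Mazur's conjecture.

In Section \ref{sec.free} we study homomorphisms from local Galois groups to
free products. The key statement is Proposition \ref{rigidity}.

In Section \ref{sec.covers} we pass to finite quotients and prove Main Theorem
\ref{mt2}, together with the example mentioned above.

Section \ref{sec.gluing} contains the gluing procedure (Proposition
\ref{gluing}).

In Section \ref{sec.galois} we deduce Main Theorem \ref{mt1} (Theorems
\ref{overQ} and \ref{shafarevich}).

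\section{Real approximation}\label{sec.real}

\subsection{Cocycles and liftings}
We write $\G_k$ for the absolute Galois group of a field $k$. All
homomorphisms and cocycles are continuous. If $k$ is a number field, we fix
for each place $v$ a decomposition group $\G_v\subset\G_k$, which we identify
with $\G_{k_v}$.

A \emph{finite $k$-group} is a finite group $A$ with an action of $\G_k$. A
finite Galois extension $L/k$ \emph{splits} $A$ if $\G_L$ acts trivially. In
this case put $\Gamma=\Gal(L/k)$ and let $\phi:\G_k\to\Gamma$ be the
projection.

Let $D\subset\G_k$ be a closed subgroup. A \emph{lifting} on $D$ is a
homomorphism $\rho:D\to A\rtimes\Gamma$ whose second component is $\phi|_D$.
The formula $\rho(g)=(z(g),\phi(g))$ identifies liftings with cocycles
$z:D\to A$, and $H^1(D,A)$ with the set of liftings up to conjugation by $A$.
The neutral class is that of $\phi|_D$. The restriction of a cocycle to
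$D\cap\G_L$ is a homomorphism to $A$.

\subsection{Weil restriction}\label{weil}
For a finite group $A$ over a number field $k$, set
\[ B=R_{k/\Q}A=\{f:\G_\Q\to A \mid f(hg)={}^hf(g)\text{ for all }h\in\G_k,\ g\in\G_\Q\}, \]
with $\G_\Q$ acting by right translation. Evaluation at $1$ is a
$\G_k$-equivariant surjection $\epsilon:B\to A$. If $L/k$ splits $A$ and $L$
is Galois over $\Q$, then $L$ splits $B$.

By Shapiro's lemma, restriction followed by $\epsilon$ is a bijection
$H^1(\Q,B)\to H^1(k,A)$. As $\epsilon$ is surjective, every cocycle
$\G_k\to A$ has the form $\epsilon\circ z|_{\G_k}$ for a cocycle
$z:\G_\Q\to B$. In the same way $H^1(\R,B)=\prod_{v\mid\infty}H^1(k_v,A)$.
Hence (RA) implies that
\begin{equation}\label{eq.rak}
H^1(k,A)\longrightarrow\prod_{v\text{ real}}H^1(k_v,A)
\end{equation}
is surjective for all $k$ and $A$.

\subsection{Mazur's conjecture}
Mazur \cite{Maz} conjectured that, if $Y$ is a smooth $\Q$-variety with
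Zariski dense rational points, then the closure of $Y(\Q)$ in $Y(\R)$ is a
union of connected components. This fails in general \cite{CSS}, but we know
of no unirational counterexample. The next observation uses the standard
reduction to cyclic groups over $\R$, and we claim no novelty for it.

\begin{propos}\label{mazur}
Mazur's conjecture for smooth projective $\Q$-unirational varieties implies
{\rm (RA)}.
\end{propos}

\begin{proof}
Embed $A$ in $\SL_n$, and let $Y$ be a smooth projective compactification of
$X=\SL_n/A$. The map $X(\R)\to H^1(\R,A)$ is surjective. Its fibers are the
orbits of $\SL_n(\R)$, which are connected and open in $Y(\R)$. It is enough
to prove that they all lie in one component of $Y(\R)$. Indeed, this component
contains the base point, so by the conjecture each orbit then contains a
rational point.

A class $\xi\in H^1(\R,A)$ is represented by an element $a\in A$ that is
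inverted by complex conjugation. The $\R$-group $\langle a\rangle$ is
isomorphic to some $\mu_m$. So $\xi$ is the fiber at a real point of the
$A$-torsor on $\mathbb G_{m,\R}$ induced by the Kummer covering of degree
$m$. The fiber at $1$ is neutral. Since $\SL_n$-torsors over $\R[t,t^{-1}]$
are trivial, our torsor is pulled back from $\SL_n\to X$ by a morphism
$\mathbb G_{m,\R}\to X_\R$. This extends to $\mathbb P^1_\R\to Y_\R$, and the
image of $\mathbb P^1(\R)$ joins the orbit of $\xi$ to the neutral one.
\end{proof}

\section{Local Galois groups in free products}\label{sec.free}

Here we show that a sufficiently ramified homomorphism from a local Galois
group to a finite group lifts in only one way, up to conjugation, to a free
product.

\subsection{Free products of finite groups}
Let $\Gamma_0,\dots,\Gamma_r$ be finite groups, and let
$\Pi=\Gamma_0\amalg\dots\amalg\Gamma_r$ be the profinite completion of their
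free product. We regard each $\Gamma_i$ as a subgroup of $\Pi$.

\begin{theorem}[{\cite{HR}}]\label{hr}
The following hold:
\begin{enumerate}
\item Every element of finite order of $\Pi$ is conjugate to an element of
some $\Gamma_i$.
\item If $x\in\Pi$ and $\Gamma_i\cap x\Gamma_ix^{-1}\neq1$, then
$x\in\Gamma_i$. In particular, the normalizer in $\Pi$ of a nontrivial
subgroup of $\Gamma_i$ is contained in $\Gamma_i$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{virtually}
A closed solvable pro-$p$ subgroup of $\Pi$ has an open abelian subgroup.
\end{lemma}

\begin{proof}
By Kurosh's theorem, the kernel of
$\Gamma_0*\dots*\Gamma_r\to\prod_i\Gamma_i$ is free. So $\Pi$ has an open
subgroup that is free profinite. A closed pro-$p$ subgroup of the latter has
cohomological dimension at most $1$, hence is a free pro-$p$ group
\cite[I.3.3, I.4.2]{Ser97}. If it is solvable, its rank is at most $1$.
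\end{proof}

\begin{lemma}\label{coprime}
Let $p\neq\ell$ be primes, and let $C\simeq(\Z/p)^2$ act continuously on a
pro-$\ell$ group $W$. Then $W$ is topologically generated by the fixed
subgroups $W^e$, for $e\in C\smallsetminus\{1\}$.
\end{lemma}

\begin{proof}
For finite $W$ this is \cite[Theorem 6.2.4]{Gor}. In general, write
$W=\varprojlim W/U$, where $U$ runs over the $C$-stable open normal subgroups.
Since the action is coprime, the transition maps between the groups $(W/U)^e$
are surjective \cite[Theorem 6.2.2]{Gor}. Hence $W^e$ maps onto $(W/U)^e$, and
the subgroup generated by the $W^e$ maps onto every $W/U$.
\end{proof}

\subsection{Rigidity}\label{subsec.rigid}
Let $v$ be a finite place of a number field, of residue characteristic $\ell$.
Let $W_v\subset I_v\subset\G_v$ be the wild inertia group and the inertia
group. Fix a prime $p\neq\ell$ and a Sylow pro-$p$ subgroup $Q_v$ of $\G_v$,
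and put $T_v=Q_v\cap I_v$.

Both $T_v$ and $Q_v/T_v$ are isomorphic to $\Z_p$. The second acts on the
first through the $p$-adic cyclotomic character. This action is faithful,
because the cardinality of the residue field has infinite order in
$\Z_p^\times$. It follows that $T_v$ is its own centralizer in $Q_v$, and that
no open subgroup of $Q_v$ is abelian. Moreover $W_vT_v$ is normal in $\G_v$,
being the inverse image of the pro-$p$ part of the abelian group $I_v/W_v$.

\begin{propos}\label{rigidity}
Write $\Gamma=\Gamma_0$. Let $\pi:\Pi\to\Gamma$ be a homomorphism that is the
identity on $\Gamma$, and let $N$ be its kernel. Assume that $p$ is odd and
does not divide $|\Gamma_i|$ for $i\geq1$. Let $\rho:\G_v\to\Pi$ be a
homomorphism and put $\phi=\pi\rho$.
\begin{enumerate}
\item If $\phi(T_v)\neq1$, then some $N$-conjugate of $\rho$ agrees with
$\phi$ on $Q_v$.
\item If $\phi(Q_v)$ is not cyclic, then some $N$-conjugate of $\rho$ is equal
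to $\phi$.
\end{enumerate}
\end{propos}

\begin{proof}
We first check that $\rho(T_v)$ is finite. If not, $\rho$ is injective on
$T_v\simeq\Z_p$. The kernel of $\rho|_{Q_v}$ and $T_v$ are then normal
subgroups of $Q_v$ with trivial intersection, so they commute. Since $T_v$ is
its own centralizer, $\rho$ is injective on $Q_v$. But $Q_v$ is solvable and
has no open abelian subgroup, which contradicts Lemma \ref{virtually}.

Suppose that $\phi(T_v)\neq1$. Then $\rho(T_v)$ is a nontrivial finite cyclic
$p$-group. By Theorem \ref{hr}(1) and the assumption on $p$, it lies in a
conjugate of $\Gamma$. As $\Pi=N\Gamma$, after conjugating $\rho$ by an
element of $N$ we have $\rho(T_v)\subset\Gamma$. The group $\rho(Q_v)$
normalizes $\rho(T_v)$, so it lies in $\Gamma$ by Theorem \ref{hr}(2). On
$Q_v$ we therefore have $\rho=\pi\rho=\phi$. This proves (1).

Suppose now that $\phi(Q_v)$ is not cyclic. Then $\phi(T_v)\neq1$, so we may
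assume that $\rho=\phi$ on $Q_v$. A noncyclic finite $p$-group with $p$ odd
contains $(\Z/p)^2$ \cite[Theorem 5.4.10]{Gor}. Choose such a subgroup
$C\subset\rho(Q_v)\subset\Gamma$. It acts by conjugation on the pro-$\ell$
group $\rho(W_v)$. By Theorem \ref{hr}(2), the centralizer in $\Pi$ of each
nontrivial element of $C$ lies in $\Gamma$. Lemma \ref{coprime} then gives
$\rho(W_v)\subset\Gamma$.

Thus $\rho(W_vT_v)$ is a nontrivial subgroup of $\Gamma$ normalized by
$\rho(\G_v)$. One more application of Theorem \ref{hr}(2) gives
$\rho(\G_v)\subset\Gamma$, and so $\rho=\phi$.
\end{proof}

\section{From real places to finite places}\label{sec.covers}

In this Section we transfer Proposition \ref{rigidity} to a finite quotient of
$\Pi$ and prove Main Theorem \ref{mt2}.

\subsection{Finite quotients}\label{subsec.quot}
Let $A$ be a finite group over a number field $k$, split by $L$, and let
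$\phi:\G_k\to\Gamma=\Gal(L/k)$ be the projection. Suppose given finite groups
$\Gamma_1,\dots,\Gamma_r$ with homomorphisms $\Gamma_i\to A\rtimes\Gamma$.
Together with the inclusion of $\Gamma$, they define
\[ \theta:\Pi=\Gamma\amalg\Gamma_1\amalg\dots\amalg\Gamma_r\longrightarrow A\rtimes\Gamma. \]
Let $\pi:\Pi\to\Gamma$ be the second component of $\theta$, and let
$N=\ker\pi$.

For each open normal subgroup $U$ of $\Pi$ contained in $\ker\theta$, put
$A_U=N/U$. Then $\Pi/U=A_U\rtimes\Gamma$. So $A_U$ is a finite $k$-group split
by $L$, and $\theta$ induces a homomorphism of $k$-groups $A_U\to A$.

\begin{lemma}\label{compactness}
Let $v$ be a finite place, and let $D$ be either $\G_v$ or $Q_v$. Suppose that
every homomorphism $\rho:D\to\Pi$ with $\pi\rho=\phi|_D$ is $N$-conjugate to
$\phi|_D$. Then, for all sufficiently small $U$, the image of
$H^1(D,A_U)\to H^1(D,A)$ is the neutral class.
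\end{lemma}

\begin{proof}
Let $\Sigma_U$ be the set of liftings $D\to\Pi/U$ whose image in $H^1(D,A)$ is
not neutral. It is finite, because $D$ has only finitely many open subgroups
of each index. These sets form an inverse system.

An element of the limit is a homomorphism $\rho:D\to\Pi$ with
$\pi\rho=\phi|_D$ such that $\theta\rho$ is not $A$-conjugate to $\phi|_D$.
Since $\theta(N)\subset A$, the hypothesis says that there is no such $\rho$.
An inverse limit of nonempty finite sets is nonempty, so some $\Sigma_U$ is
empty. The same then holds for every smaller $U$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
Choose a prime $p$ that does not divide $2|A|$ and is not the residue
characteristic of any $v\in S$. The groups $Q_v\subset\G_k$ are not abelian.
So we can choose a finite Galois extension $L/k$ splitting $A$ such that
$\phi(Q_v)$ is not abelian for any $v\in S$.

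We apply the construction of \S\ref{subsec.quot} to the following family of
groups $\Gamma_i$:
\begin{itemize}
\item the group $A$, with its inclusion in $A\rtimes\Gamma$;
\item for each real place $w$ and each lifting
$\lambda:\G_w\to A\rtimes\Gamma$, a copy $\Gamma_{w,\lambda}$ of $\G_w$, with
the homomorphism $\lambda$.
\end{itemize}
There are finitely many of them, and their orders are prime to $p$. By
Proposition \ref{rigidity}(2) and Lemma \ref{compactness}, there is a $U$ such
that $H^1(k_v,A_U)\to H^1(k_v,A)$ has neutral image for all $v\in S$. Put
$A'=A_U$.

The free factor $A$ is contained in $N$, so $A'\to A$ is surjective. For each
pair $(w,\lambda)$, the composite $\G_w=\Gamma_{w,\lambda}\to\Pi\to\Pi/U$ is a
lifting that maps to $\lambda$. Hence $H^1(k_w,A')\to H^1(k_w,A)$ is
surjective.
\end{proof}

\begin{corol}\label{strong}
Statement {\rm (RA)} is equivalent to the following one. For every number
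field $k$, every finite $k$-group $A$ and every finite set $S$ of finite
places, there is a class in $H^1(k,A)$ that is neutral at all $v\in S$ and has
arbitrarily prescribed restrictions at the real places.
\end{corol}

\begin{proof}
Assume (RA). Lift the prescribed classes to the group $A'$ of Main Theorem
\ref{mt2}. By the surjectivity of \eqref{eq.rak} for $A'$, the lifts come from
a class in $H^1(k,A')$. Its image in $H^1(k,A)$ has the required properties.
The converse is clear.
\end{proof}

\subsection{Solvable extensions do not suffice}
The next statement applies, for instance, to the real subfield of
$\Q(\mu_{11})$.

\begin{propos}\label{nonsolvable}
Let $L/\Q$ be cyclic of prime degree $p\geq5$ and ramified at some prime
$\ell\neq p$. There are a finite $\Q$-group $A'$ split by $L$ and a class
$\xi\in H^1(\R,A')$ such that no class in $H^1(\Q,A')$ restricting to $\xi$
becomes neutral over a solvable extension of $\Q$.
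\end{propos}

\begin{proof}
Identify $\Gamma=\Gal(L/\Q)$ with the subgroup of the symmetric group $S_p$
generated by a $p$-cycle, and let it act on $A=S_p$ by conjugation.
Multiplication is then a homomorphism $A\rtimes\Gamma\to S_p$. As $L$ is
totally real, sending complex conjugation to $(t,1)$, with $t$ a
transposition, defines a lifting $\G_\R\to A\rtimes\Gamma$.

Apply \S\ref{subsec.quot} with the single group $\Gamma_1=\G_\R$ and this
lifting. We have $\phi(T_\ell)=\Gamma$. By Proposition \ref{rigidity}(1) and
Lemma \ref{compactness}, we can choose $A'=A_U$ so that
$H^1(Q_\ell,A')\to H^1(Q_\ell,A)$ has neutral image. Let $\xi$ be the class of
$\Gamma_1\to\Pi/U$.

Let $\rho:\G_\Q\to A'\rtimes\Gamma$ be a lifting whose class restricts to
$\xi$. The image of the composite $\G_\Q\to A\rtimes\Gamma\to S_p$ contains a
transposition. It also contains a conjugate of $\phi(Q_\ell)$, hence a
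$p$-cycle. Since $p$ is prime, this image is $S_p$. If the class of $\rho$
were neutral over a solvable extension $M$, then $\rho$ would be trivial on
$\G_{ML}$ and would have solvable image, which is impossible.
\end{proof}

In particular, no such class comes from a solvable $\Q$-subgroup of $A'$.

\section{Gluing cocycles}\label{sec.gluing}

We assume (RA) for the rest of the paper. We denote complex conjugation by
$c\in\G_\Q$, and we say that a subgroup of a group $E$ \emph{meets} an element
$x\in E$ if it contains an $E$-conjugate of $x$.

Two elementary facts will be used repeatedly. The first is Jordan's lemma: a
subgroup of a finite group that meets every element is the whole group. The
second is the following.

\begin{lemma}\label{conj}
Let $E=HB$, where $H$ is a subgroup and $B$ is a normal subgroup. If $H$ meets
$x$, then it contains a $B$-conjugate of every $E$-conjugate of $x$.
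\end{lemma}

\begin{proof}
Let $x_1$ be conjugate to $x$. Then $ex_1e^{-1}\in H$ for some $e\in E$.
Writing $e=hb$ with $h\in H$ and $b\in B$, we get $bx_1b^{-1}\in H$.
\end{proof}

\subsection{Adding involutions}
Corollary \ref{strong} allows us to move complex conjugation without losing
any of the conjugacy classes already obtained.

\begin{propos}\label{adding}
Let $\pi:E\to\Gamma$ be a homomorphism of finite groups and let
$\rho:\G_\Q\to E$ be a homomorphism. Let $t_1,\dots,t_m\in E$ satisfy
$t_i^2=1$ and $\pi(t_i)=\pi\rho(c)$. Then there is a homomorphism
$\rho':\G_\Q\to E$ with $\pi\rho'=\pi\rho$ whose image meets every $t_i$ and
every element of $\rho(\G_\Q)$.
\end{propos}

\begin{proof}
By induction it suffices to treat the case $m=1$. Let $\G_\Q$ act on
$A=\ker\pi$ by conjugation through $\rho$. For a closed subgroup
$D\subset\G_\Q$, the formula $\rho'(g)=z(g)\rho(g)$ identifies cocycles
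$z:D\to A$ with homomorphisms $\rho':D\to E$ such that $\pi\rho'=\pi\rho|_D$.
Two cocycles are cohomologous exactly when the homomorphisms are
$A$-conjugate. In particular, $c\mapsto t_1$ defines a class
$\xi\in H^1(\R,A)$.

By Chebotarev's theorem there is a finite set $S$ of primes such that every
element of $\rho(\G_\Q)$ is conjugate to an element of $\rho(\G_v)$ for some
$v\in S$. By Corollary \ref{strong} there is a class in $H^1(\Q,A)$ that
restricts to $\xi$ and is neutral on $S$. Let $\rho'$ represent it. Then
$\rho'(c)$ is conjugate to $t_1$, and $\rho'(\G_v)$ is conjugate to
$\rho(\G_v)$ for all $v\in S$.
\end{proof}

\subsection{Gluing over a multiquadratic field}
We now place several cocycles in different coordinates of a wreath product,
and add the involutions that permute the coordinates.

\begin{propos}\label{gluing}
Let $B$ be a finite $\Q$-group split by $L$, and let
$z_1,\dots,z_r:\G_\Q\to B$ be cocycles. There are a multiquadratic number
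field $K$ and a cocycle $z:\G_K\to B$ such that the subgroup
$z(\G_{L(\mu_\infty)})$ of $B$ contains a $B$-conjugate of every element of
$z_1(\G_L)\cup\dots\cup z_r(\G_L)$.
\end{propos}

The statement makes sense because $K\subset\Q(\mu_\infty)$.

\begin{proof}
Let $\phi:\G_\Q\to\Gamma=\Gal(L/\Q)$ be the projection. Choose a finite
$\F_2$-vector space $V$ and a hyperplane $V'\subset V$ with at least $r$
elements. Choose a family of cocycles $(y_u)_{u\in V}$ with values in $B$ such
that $y_u=1$ for $u\notin V'$, and every $z_i$ occurs as $y_u$ for some
$u\in V'$. Put
\[ E=B^V\rtimes(V\times\Gamma), \]
where $V$ translates the coordinates and $\Gamma$ acts on each of them. Let
$\pi:E\to\Gamma$ be the projection. Then
\[ \rho(g)=\bigl((y_u(g))_{u\in V},\,0,\,\phi(g)\bigr) \]
is a homomorphism $\G_\Q\to E$.

Apply Proposition \ref{adding} to the elements $t_u=(1,u,\phi(c))$, for
$u\in V$. We obtain $\rho':\G_\Q\to E$ with $\pi\rho'=\phi$. Let $H$ be its
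image, and let $K$ be the field cut out by its $V$-component. For $g\in\G_K$,
define $z(g)$ as the coordinate of index $0$ of the $B^V$-component of
$\rho'(g)$. This is a cocycle, because $\rho'(\G_K)\subset B^V\rtimes\Gamma$.

We claim that $E=HB^V$. Let $\overline H$ be the image of $H$ in
$V\times\Gamma$. Since $H$ meets every element of $\rho(\G_\Q)$, the group
$\overline H\cap(0\times\Gamma)$ meets every element of $\Gamma$. By Jordan's
lemma, $\overline H\supset0\times\Gamma$. Since $H$ meets every $t_u$, the
group $\overline H$ also maps onto $V$. This proves the claim.

Now fix $u\in V'$ and $g\in\G_L$. The element $\rho(g)$ lies in $B^V$, and its
coordinates outside $V'$ are trivial. Translation by $u$ preserves $V'$ and
moves the coordinate $y_u(g)$ to the index $0$. By Lemma \ref{conj}, there is
therefore an element $x\in H\cap B^V$ whose coordinates outside $V'$ are
trivial, and whose coordinate $x_0$ is $B$-conjugate to $y_u(g)$.

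Write $x=\rho'(g_1)$. Then $\phi(g_1)=\pi(x)=1$, so $g_1\in\G_L$. Choose
$g_2\in\G_\Q$ such that the $V$-component of $\rho'(g_2)$ is not in $V'$. The
element $\rho'(g_2)x^{-1}\rho'(g_2)^{-1}$ of $B^V$ has trivial coordinates on
$V'$, and in particular at $0$. The commutator $h=g_1g_2g_1^{-1}g_2^{-1}$
belongs to $\G_{\Q(\mu_\infty)}$, and also to the normal subgroup $\G_L$.
Hence $h\in\G_{L(\mu_\infty)}$, and $z(h)=x_0$.
\end{proof}

\section{Galois groups over $\Q$ and over $k(\mu_\infty)$}\label{sec.galois}

\subsection{Galois groups over $\Q$}
Elements $g_1,\dots,g_r$ of a finite group $G$ \emph{invariably generate} $G$
if no proper subgroup meets all of them. By Jordan's lemma such elements
always exist. Every finite simple group is invariably generated by two
elements (\cite{GM}, \cite{KLS}).

We also use Kantor's theorem \cite{Kan}. A \emph{Singer cycle} of
$\GL_n(\F_q)$ is a conjugate of a generator of the subgroup
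$\F_{q^n}^\times$. If a subgroup of $\GL_n(\F_q)$ contains a Singer cycle,
then it contains a naturally embedded $\GL_{n/s}(\F_{q^s})$ as a normal
subgroup, for some $s\mid n$.

\begin{theorem}\label{overQ}
Assume {\rm (RA)}.
\begin{enumerate}
\item If $G$ is invariably generated by at most $2^j$ elements, then
$G\wr(\Z/2)^j$ is a Galois group over $\Q$. Hence $G$ is a Galois group over a
multiquadratic field of degree $2^j$.
\item If $n\geq3$, then $\GL_n(\F_q)$ is a Galois group over $\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we start from an abelian subgroup, which is a Galois group over
$\Q$, and use Proposition \ref{adding} with $\Gamma=1$.

(1) Put $V=(\Z/2)^j$ and $E=G^V\rtimes V$, and let $(g_u)_{u\in V}$ invariably
generate $G$. There is a subgroup $H\subset E$ that is a Galois group over
$\Q$ and meets all the elements of $\prod_u\langle g_u\rangle$ and of $V$. In
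particular $E=HG^V$. By Lemma \ref{conj}, the intersection of $H$ with each
factor $G$ of $G^V$ contains a $G$-conjugate of every $g_u$, so it is the
whole factor. Thus $H=E$. The fixed field of $G^V$ is multiquadratic of degree
$2^j$, and $G$ is a quotient of $G^V$.

(2) Let $t\in\GL_n(\F_q)$ be an involution whose fixed space is a hyperplane:
a reflection if $q$ is odd, and a transvection if $q$ is even. There is a
subgroup $H$ that is a Galois group over $\Q$ and meets both $t$ and a Singer
cycle. Replacing $t$ by a conjugate, we may assume that $t\in H$. Call $Z$ its
fixed hyperplane.

Let $s$ be as in Kantor's theorem. The element $t$ normalizes the center
$\F_{q^s}^\times$ of $\GL_{n/s}(\F_{q^s})$. If $t\lambda t^{-1}\neq\lambda$
for some $\lambda\in\F_{q^s}^\times$, then $Z\cap\lambda Z=0$, which is
impossible for $n\geq3$. So $t$ is $\F_{q^s}$-linear, and the codimension of
$Z$ is divisible by $s$. Hence $s=1$ and $H=\GL_n(\F_q)$.
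\end{proof}

\subsection{The Shafarevich conjecture}
Let $k$ be a number field and put $\Omega=k(\mu_\infty)$. A \emph{finite
embedding problem} over $\Omega$ consists of surjections
$\chi:\G_\Omega\to\Delta$ and $\pi:E\to\Delta$, with $E$ finite. Its kernel is
$\ker\pi$. A solution is a homomorphism $\psi:\G_\Omega\to E$ with
$\pi\psi=\chi$, and it is \emph{proper} if it is surjective.

We need the following known results.
\begin{itemize}
\item[(a)] The group $\G_\Omega$ has cohomological dimension at most $1$, so
every finite embedding problem over $\Omega$ has a solution
\cite[I.5.9, II.3.3]{Ser97}.
\item[(b)] Every finite embedding problem over $\Omega$ with solvable kernel
has a proper solution \cite{Iwa}. Indeed, induction and (a) reduce this to
split problems with abelian kernel. These have proper solutions because
$\Omega$ is Hilbertian \cite[\S16.4, \S16.11]{FJ}.
\item[(c)] If every finite embedding problem over $\Omega$ has a proper
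solution, then $\G_\Omega$ is free of countably infinite rank (Iwasawa's
criterion, \cite[\S24.8]{FJ}).
\item[(d)] A subgroup of a finite group that meets every element of prime
power order is the whole group \cite[Theorem 1]{FKS}. This depends on the
classification of finite simple groups.
\end{itemize}

\begin{theorem}\label{shafarevich}
Assume {\rm (RA)}. Then $\G_\Omega$ is a free profinite group of countably
infinite rank.
\end{theorem}

\begin{proof}
By (c), we must find a proper solution of a given finite embedding problem
$(\chi,\pi)$. Let $A$ be its kernel.

\emph{Reduction to a split problem.} By (a) there is a solution $\psi_0$.
Choose a finite Galois extension $L_0/\Q$ containing $k$ such that $\psi_0$ is
trivial on $\G_\Lambda$, where $\Lambda=L_0(\mu_\infty)$. The finite group
$\Delta'=\Gal(\Lambda/\Omega)$ acts on $A$ by conjugation through $\psi_0$.
The map
\[ E'=A\rtimes\Delta'\longrightarrow E,\qquad (x,\delta)\longmapsto x\psi_0(\delta) \]
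is a surjective homomorphism compatible with the maps to $\Delta$. It is
therefore enough to solve the problem $E'\to\Delta'$ properly. Equivalently,
we must find a cocycle $a:\G_\Omega\to A$ with $a(\G_\Lambda)=A$.

\emph{One prime at a time.} Let $p$ divide $|A|$, and let $P$ be a Sylow
$p$-subgroup of $A$. By the Frattini argument, the normalizer of $P$ in $E'$
maps onto $\Delta'$. Let $M$ be minimal among its subgroups that map onto
$\Delta'$. Then $M\cap A$ lies in the Frattini subgroup of $M$, so it is
nilpotent. The kernel $P(M\cap A)$ of $PM\to\Delta'$ is thus solvable. By (b),
this problem has a proper solution. It gives a cocycle
$a_p:\G_\Omega\to A$ with $a_p(\G_\Lambda)\supset P$.

\emph{Descent to $\Q$.} Take $m$ sufficiently divisible, and put
$k_1=k(\mu_m)$ and $L=L_0(\mu_m)$. Restriction then identifies $\Delta'$ with
$\Gal(L/k_1)$, so $A$ is a finite $k_1$-group split by $L$. After enlarging
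$m$, the finitely many cocycles $a_p$ extend to cocycles on $\G_{k_1}$. The
field $L$ is Galois over $\Q$, and $L(\mu_\infty)=\Lambda$. By \S\ref{weil},
the group $B=R_{k_1/\Q}A$ is split by $L$, and
$a_p=\epsilon\circ z_p|_{\G_{k_1}}$ for some cocycles $z_p:\G_\Q\to B$. Since
$\G_L\supset\G_\Lambda$, the group $\epsilon(z_p(\G_L))$ contains a Sylow
$p$-subgroup of $A$.

\emph{Gluing.} Apply Proposition \ref{gluing} to the cocycles $z_p$. We obtain
a multiquadratic field $K$ and a cocycle $z:\G_K\to B$. Both $K$ and $k_1$ are
contained in $\Omega$, so $a=\epsilon\circ z|_{\G_\Omega}$ is a cocycle with
values in $A$. For each $p$, the group $a(\G_\Lambda)$ contains an
$A$-conjugate of every element of $\epsilon(z_p(\G_L))$. Hence it meets every
element of $A$ of prime power order. By (d), we conclude that
$a(\G_\Lambda)=A$.
\end{proof}

Theorems \ref{overQ} and \ref{shafarevich} together give Main Theorem
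\ref{mt1}.

\end{document}
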